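\documentclass[aps,pra,eqsecnum,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Unambiguous discrimination between arbitrary subsets of quantum
states: sharp bounds and the exact many-copy limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smallest failure probability with which a quantum state can be
assigned, without error, to one of several subsets is known
analytically only in special cases. Here we allow any number $m$ of
subsets, of any size. We construct a measurement in closed form whose
failure probability is at most $2m-1$ times an elementary lower bound,
and we show that this factor is the best possible for every $m$. For two
subsets the construction also gives an exact variational formula for the
optimum. When $n$ copies of the state are supplied, we find the exact
rate at which the optimal failure probability decays, which is the
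error-free counterpart of the quantum Chernoff bound. For any two mixed
states we find the exact prefactor as well. Finally, we prove that the
known closed formula for filtering one state from a set has no extension
in terms of radicals, even to two subsets of two states each.
\end{abstract}
\maketitle

\section{Introduction}

No measurement can identify one of several non-orthogonal states both
always and correctly. Correctness can be kept, however, if the
measurement is given an extra outcome on which it declines to answer.
This is unambiguous discrimination, and its central problem is to make
the probability of the extra outcome, the failure probability, as small
as possible.

For two equally likely pure states the problem was solved by Ivanovic,
Dieks and Peres \cite{idp}, and for arbitrary weights by Jaeger and
Shimony \cite{js}. Sun, Bergou and Hillery \cite{sbh} asked for the
subset to which the state belongs, rather than for the state itself.
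They solved the case of one state against two, known as filtering, and
found a formula with three regimes. Bergou, Herzog and Hillery
\cite{bhh} extended it to one state against any number.

Rudolph, Spekkens and Turner \cite{rst} recast the subset problem as the
discrimination of mixed states. For two such states they gave a lower
bound on the failure probability in terms of the fidelity, and a
measurement built from the angles between the kernels. Reduction
theorems \cite{rle} and optimality conditions for the associated
semidefinite program \cite{esh} followed. The lower bound was extended
to several states \cite{fdy,zfy}, and it was sharpened by Herzog and
Bergou \cite{hb} and by Raynal and L\"utkenhaus \cite{rl}, who determined
when it is attained and showed that it need not be. Exact solutions are
known for further special families \cite{bfh,herzog}. Kleinmann,
Kampermann and Bru{\ss} \cite{kkb} solved the case of two states one of
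which has rank at most two.

For discrimination with minimum error, much more is known in general. An
explicit measurement is always within a constant factor of the optimum
\cite{bk}. The decay rate of the error with the number of copies is
given by the quantum Chernoff bound \cite{chernoff,li}, and recent work
has supplied dimension-free pairwise bounds and sharp asymptotics
\cite{cl}. Error exponents in the presence of inconclusive outcomes have
also been studied \cite{jr}. As far as we know, for unambiguous
discrimination of general subsets neither an explicit measurement with
such a guarantee nor the decay rate has been found, even for two
subsets. In the present paper we obtain both, with no condition on the
ranks, the weights or the linear independence of the states.

The paper is arranged as follows. In Section II we construct the
measurement and derive sharp bounds on the optimal failure probability.
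In Section III we solve the many-copy problem. In Section IV we recover
the filtering solution and compare our results with two other
procedures. Section V describes an optical implementation, and Section
VI contains the conclusions. Appendix A completes the calculation of the
many-copy prefactor. In Appendix B we show that the single-copy optimum
cannot, in general, be expressed by radicals.

\section{Derivation of the optimal bounds}

Consider a system with a finite-dimensional Hilbert space $\mathcal H$.
It is prepared in one of $N$ states $\sigma_k$, pure or mixed, with
{\em a priori} probabilities $w_k>0$. The labels are divided into
$m\ge2$ subsets $S_1,\ldots,S_m$. The probability of the $i$th subset and
the state that represents it are
\begin{equation}
\eta_i=\sum_{k\in S_i}w_k,\qquad
\rho_i=\frac1{\eta_i}\sum_{k\in S_i}w_k\sigma_k .
\end{equation}
A measurement consists of positive operators $E_0,E_1,\ldots,E_m$ that
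sum to the identity. Outcome $i\ge1$ announces $S_i$, and outcome $0$ is
failure.

Let $\Pi_i$ project onto the span of the supports of all $\rho_j$ with
$j\ne i$, and let $K_i=1-\Pi_i$. The measurement is error-free precisely
when $E_i=K_iE_iK_i$ for all $i\geq1$. Its failure probabilities are then
\begin{equation}
q_i=\Tr\rho_iE_0=1-\Tr\rho_iE_i,\qquad Q=\sum_i\eta_iq_i ,
\end{equation}
and we denote the minimum of $Q$ by $Q_{\rm opt}$. Inverses of positive
operators are taken on their supports. We write $\|X\|_1$ and $\|X\|_2$
for the trace and Hilbert--Schmidt norms, and we shall often use the
Cauchy--Schwarz inequality
\begin{equation}
\|X^\dagger Y\|_1\le\|X\|_2\|Y\|_2 .
\label{cs}
\end{equation}

We begin by recalling two known constraints \cite{fdy,hb,rl}. Define
\begin{equation}
a_i=\Tr\rho_i\Pi_i,\qquad
F_{ij}=\|\sqrt{\rho_i}\sqrt{\rho_j}\|_1 .
\end{equation}
Since $E_i\le K_i$, we have $q_i\ge a_i$. For $i\ne j$, each of
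$E_1,\ldots,E_m$ annihilates $\rho_i$ or $\rho_j$, so that
$\sqrt{\rho_i}E_0\sqrt{\rho_j}=\sqrt{\rho_i}\sqrt{\rho_j}$. Equation
(\ref{cs}) then gives $q_iq_j\ge F_{ij}^2$. Thus the numbers $x_i=q_i$
satisfy
\begin{equation}
x_i\ge a_i,\qquad x_ix_j\ge F_{ij}^2\quad(i\ne j),
\label{nec}
\end{equation}
and $Q_{\rm opt}\ge L$, where
\begin{equation}
L=\min\Big\{\sum_i\eta_ix_i:\ x\text{ obeys Eq.~(\ref{nec})}\Big\}.
\label{L}
\end{equation}
For $m=2$ we write $F=F_{12}$. If $a_1a_2\ge F^2$, the minimum is at
$x_i=a_i$. Otherwise $x_1$ is the point of $[a_1,F^2/a_2]$ nearest to
$F\sqrt{\eta_2/\eta_1}$ and $x_2=F^2/x_1$, which gives the three-regime
bound of Ref.~\cite{rl}.

Our task is to find a converse to Eq.~(\ref{nec}). The difficulty is that
the operators which would saturate it need not be positive. We therefore
use a family of measurements in which positivity is automatic. Choose
any operators $A_i$ on $\mathcal H$ with $A_i=K_iA_i$, and any positive
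numbers $t_{ij}$, $i\neq j$, with $t_{ij}t_{ji}=1$. Put
$T_{ij}=A_i^\dagger A_j$ and
\begin{align}
D_i&=\sum_{j\ne i}t_{ij}\,(T_{ij}T_{ij}^\dagger)^{1/2},\qquad
M_i=T_{ii}+D_i,\nonumber\\
E_i&=A_iM_i^{-1}A_i^\dagger .
\label{povm}
\end{align}
Each $E_i$ is positive and satisfies $E_i=K_iE_iK_i$.

We must check that $\sum_{i\geq1}E_i\le1$. For a fixed pair $i<j$, write
$t=t_{ij}$ and take the singular value decomposition
$T=T_{ij}=\sum_r\tau_r|\xi_r\rangle\langle\zeta_r|$. The block matrix
\begin{equation}
\begin{pmatrix}
t(TT^\dagger)^{1/2}&-T\\ -T^\dagger&t^{-1}(T^\dagger T)^{1/2}
\end{pmatrix}
\label{pair}
\end{equation}
is positive, because it equals
$\sum_r\tau_r|\omega_r\rangle\langle\omega_r|$ with
$\omega_r=(t^{1/2}\xi_r,-t^{-1/2}\zeta_r)$. Now form the block row
$\mathbf A=(A_1,\ldots,A_m)$ and the block diagonal matrix
$\mathbf M={\rm diag}(M_1,\ldots,M_m)$. The difference
$\mathbf M-\mathbf A^\dagger\mathbf A$ is the sum over all pairs of the
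matrices (\ref{pair}), each placed in rows and columns $i,j$. Hence
$\mathbf A^\dagger\mathbf A\le\mathbf M$, so that
$\mathbf A\mathbf M^{-1/2}$ is a contraction and
\begin{equation}
\sum_{i=1}^mE_i=\mathbf A\mathbf M^{-1}\mathbf A^\dagger\le1 .
\end{equation}
Equation (\ref{povm}) therefore always defines an error-free measurement.

Let us next estimate its failure probabilities. The range of
$A_i^\dagger$ lies in the support of $M_i$. Expanding
$\|M_i^{-1/2}A_i^\dagger\sqrt{\rho_i}-M_i^{1/2}\|_2^2\ge0$, we therefore
obtain
\begin{equation}
\Tr\rho_iE_i\ge2\,{\rm Re}\,\Tr A_i^\dagger\sqrt{\rho_i}-\Tr M_i ,
\end{equation}
or, equivalently,
\begin{equation}
q_i\le\|\sqrt{\rho_i}-A_i\|_2^2+\sum_{j\ne i}t_{ij}\|T_{ij}\|_1 .
\label{master}
\end{equation}

The first term is smallest, and equal to $a_i$, for
\begin{equation}
A_i=K_i\sqrt{\rho_i}.
\label{choice}
\end{equation}
With this choice the remaining terms are also controlled by the
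quantities in Eq.~(\ref{nec}). For $i\ne j$ we have
$\Pi_i\sqrt{\rho_j}=\sqrt{\rho_j}$ and
$\sqrt{\rho_i}\,\Pi_j=\sqrt{\rho_i}$, and so
\begin{align}
T_{ij}&=\sqrt{\rho_i}(1-\Pi_i)(1-\Pi_j)\sqrt{\rho_j}\nonumber\\
&=\sqrt{\rho_i}\,\Pi_i\Pi_j\sqrt{\rho_j}-\sqrt{\rho_i}\sqrt{\rho_j}.
\label{key}
\end{align}
By Eq.~(\ref{cs}), any $x$ that obeys Eq.~(\ref{nec}) then satisfies
\begin{equation}
\|T_{ij}\|_1\le\sqrt{a_ia_j}+F_{ij}\le2\sqrt{x_ix_j}.
\label{Tbound}
\end{equation}

There are two useful choices of the $t_{ij}$. The first is
$t_{ij}=\sqrt{x_i/x_j}$. (If $x_ix_j=0$, then $T_{ij}=0$ and we set
$t_{ij}=1$.) Each of the $m-1$ terms of the sum in Eq.~(\ref{master}) is
then at most $2x_i$, so that $q_i\le(2m-1)x_i$. The second choice is
$t_{ij}=\sqrt{\eta_j/\eta_i}$. It gives $Q\le U$, where
\begin{equation}
U=\sum_i\eta_ia_i+2\sum_{i<j}\sqrt{\eta_i\eta_j}\,
\|\sqrt{\rho_i}K_iK_j\sqrt{\rho_j}\|_1 .
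\label{U}
\end{equation}
Equation (\ref{Tbound}) implies
$\sqrt{\eta_i\eta_j}\|T_{ij}\|_1\le\eta_ix_i+\eta_jx_j$. Taking for $x$
the minimizer in Eq.~(\ref{L}), we find $U\le(2m-1)L$.

For two subsets, the family (\ref{povm}) contains an exactly optimal
measurement. To see this, start from any error-free measurement and write
it as $E_i=V^\dagger R_iV$, where $V$ is an isometry and the $R_i$ are
mutually orthogonal projectors. Define
\begin{equation}
A_i=E_i\sqrt{\rho_i},\qquad X_i=(1-VV^\dagger)R_iV\sqrt{\rho_i}.
\end{equation}
Then $A_i=K_iA_i$, $X_1^\dagger X_2=-A_1^\dagger A_2$, and
$\|X_i\|_2^2=\Tr\rho_i(E_i-E_i^2)$. The last relation gives
$q_i=\|\sqrt{\rho_i}-A_i\|_2^2+\|X_i\|_2^2$. By Eq.~(\ref{cs}) and the
inequality between the arithmetic and geometric means, $Q$ is therefore
at least
\begin{align}
\mathcal Q(A_1,A_2)={}&\sum_{i=1}^2\eta_i\|\sqrt{\rho_i}-A_i\|_2^2
\nonumber\\
&+2\sqrt{\eta_1\eta_2}\,\|A_1^\dagger A_2\|_1 .
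\end{align}
Conversely, Eq.~(\ref{master}) with $t_{12}=\sqrt{\eta_2/\eta_1}$ turns
any admissible pair $A_1,A_2$ into a measurement with
$Q\le\mathcal Q(A_1,A_2)$.

We can now collect what has been proved.

(i) For any subsets and any {\em a priori} probabilities,
\begin{equation}
L\le Q_{\rm opt}\le U\le(2m-1)L .
\label{main}
\end{equation}
The measurement of Eqs.~(\ref{povm}) and (\ref{choice}) with
$t_{ij}=\sqrt{\eta_j/\eta_i}$, which involves no optimization, has
$Q\le U$.

(ii) The failure probabilities of every error-free measurement obey
Eq.~(\ref{nec}). Conversely, for every $x$ that obeys Eq.~(\ref{nec})
there is an error-free measurement with
\begin{equation}
q_i\le(2m-1)x_i\quad\text{for all }i.
\label{region}
\end{equation}

(iii) For two subsets,
\begin{equation}
Q_{\rm opt}=\min_{A_i=K_iA_i}\mathcal Q(A_1,A_2),
\label{exact}
\end{equation}
where the minimum is over a linear space, with no positivity constraint.
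Equation (\ref{povm}) converts any minimizer into an optimal measurement.

Before leaving this section we show that the factor $2m-1$ cannot be
lowered. Let $|u_1\rangle,\ldots,|u_m\rangle$ be unit vectors with mutual
overlaps $-s$, where $0\le s<1/(m-1)$, and let $|e\rangle$ be a unit
vector orthogonal to all of them. Take $\eta_i=1/m$, and let $S_i$
consist of the two states
\begin{equation}
|\psi_i^\pm\rangle=\sqrt\epsilon\,|e\rangle
\pm\sqrt{1-\epsilon}\,|u_i\rangle
\label{extremal}
\end{equation}
with conditional probabilities $(1\pm\mu)/2$, where $0\le\mu<1$. The
support of $\rho_i$ is spanned by $|e\rangle$ and $|u_i\rangle$. By
symmetry all the $F_{ij}$ have a common value $F$, and all the $a_i$
equal
\begin{equation}
a=\epsilon+(1-\epsilon)\frac{(m-1)s^2}{1-(m-2)s}.
\end{equation}
We set $s=2\epsilon/(1-\epsilon)$ and take $\epsilon$ small, so that
$a=\epsilon+O(\epsilon^2)$ and $\epsilon<a<3\epsilon$. At $\mu=0$ we have
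$F=\epsilon+(1-\epsilon)s=3\epsilon$. As $\mu\to1$, $F$ tends to
$|\epsilon-(1-\epsilon)s|=\epsilon$. By continuity we can fix $\mu<1$ so
that $F=a$, and then $L=a$.

In an error-free measurement $E_i$ annihilates $|e\rangle$ and every
$|u_j\rangle$ with $j\ne i$. With $z_i=\langle u_i|E_0|u_i\rangle$ this
gives
\begin{equation}
q_i=\epsilon+(1-\epsilon)z_i,\qquad
\langle u_i|E_0|u_j\rangle=-s\quad(i\ne j).
\label{z}
\end{equation}
The expectation value of $E_0$ in $\sum_i|u_i\rangle$ is non-negative, so
$\sum_iz_i\ge m(m-1)s$. Hence $Q_{\rm opt}\ge(2m-1)\epsilon$, and
$Q_{\rm opt}/L\to2m-1$ as $\epsilon\to0$.

Now take the states (\ref{extremal}) with $s=\mu=0$ and with $\epsilon$
replaced by $a$. They have exactly the same $\eta_i$, $a_i$ and $F_{ij}$,
but the projectors onto the $|u_i\rangle$ give $Q_{\rm opt}=a$. No pair
of bounds that depend only on these quantities can therefore guarantee a
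ratio smaller than $2m-1$.

\section{Derivation of the optimal solution for many copies}

Suppose now that we receive $n$ copies of the unknown state, so that
$\sigma_k$ is replaced by $\sigma_k^{\otimes n}$. We denote the optimal
failure probability by $Q_n$. Let $V_k$ be the support of $\sigma_k$, let
$P_k$ project onto it, and define the single-copy quantities
\begin{equation}
b_{kl}=\Tr\sigma_kP_l,\qquad
f_{kl}=\|\sqrt{\sigma_k}\sqrt{\sigma_l}\|_1 .
\end{equation}
If $k\in S_i$ and $l\in S_j$ with $i\ne j$, the argument that led to
Eq.~(\ref{nec}) applies to $\sigma_k^{\otimes n}$ and
$\sigma_l^{\otimes n}$. It yields
\begin{equation}
\eta_iq_i\ge w_kb_{kl}^n,\qquad
\eta_i\eta_jq_iq_j\ge w_kw_lf_{kl}^{2n}.
\label{nlower}
\end{equation}

In order to use Eq.~(\ref{region}) we need upper bounds on the $n$-copy
quantities $F_{ij}^{(n)}$ and $a_i^{(n)}$. Write
$\rho_i^{(n)}=B_iB_i^\dagger$, where $B_i$ is the block row with entries
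$(w_k\sigma_k^{\otimes n}/\eta_i)^{1/2}$, $k\in S_i$. By the polar
decomposition, $F_{ij}^{(n)}=\|B_i^\dagger B_j\|_1$. This is at most the
sum of the trace norms of the blocks, so that
\begin{equation}
F_{ij}^{(n)}\le\sum_{k,l}\sqrt{\frac{w_kw_l}{\eta_i\eta_j}}\,f_{kl}^n
\le N\max_{k,l}f_{kl}^n ,
\label{Fn}
\end{equation}
where $k$ runs over $S_i$ and $l$ over $S_j$.

The bound on $a_i^{(n)}$ needs more care, because a vector can lie in the
span of several subspaces while having only a small overlap with each of
them. We use a theorem of Hartz \cite{hartz}. For a subspace $V$ of a
finite-dimensional Hilbert space $\mathcal H$, let
$\mathcal F(V)=\bigoplus_{n\ge0}V^{\otimes n}$ be its full Fock space.
The theorem states that any finite algebraic sum
$\mathcal F(V_1)+\cdots+\mathcal F(V_r)$ is closed in
$\mathcal F(\mathcal H)$.

The map $\Sigma:(\xi_l)\mapsto\sum_l\xi_l$ from
$\bigoplus_{l\notin S_i}\mathcal F(V_l)$ to $\mathcal F(\mathcal H)$
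thus has closed range. By the open mapping theorem, the projector onto
this range is at most $\kappa\Sigma\Sigma^\dagger$ for some finite
$\kappa\ge1$, which we can take to be the same for all $i$. The operator
$\Sigma\Sigma^\dagger$ is the sum of the projectors onto the
$\mathcal F(V_l)$. Restricting to $\mathcal H^{\otimes n}$, we obtain
\begin{equation}
\Pi_i^{(n)}\le\kappa\sum_{l\notin S_i}P_l^{\otimes n},\qquad
a_i^{(n)}\le\kappa N\max_{k\in S_i,\,l\notin S_i}b_{kl}^n ,
\label{an}
\end{equation}
with $\kappa$ independent of $n$.

Suppose that the numbers $\lambda_1,\ldots,\lambda_m$ satisfy
\begin{equation}
\lambda_i\ge b_{kl},\qquad \lambda_i\lambda_j\ge f_{kl}^2
\label{rates}
\end{equation}
whenever $k\in S_i$, $l\in S_j$ and $i\ne j$. By Eqs.~(\ref{Fn}) and
(\ref{an}), $x_i=\kappa N\lambda_i^n$ obeys Eq.~(\ref{nec}) for the
$n$-copy problem, and Eq.~(\ref{region}) applies. Together with
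Eq.~(\ref{nlower}), this proves that {\em error-free measurements with
$q_i=O(\lambda_i^n)$ for all $i$ exist if and only if
Eq.~(\ref{rates}) holds.}

The average failure probability is governed by the smallest common value
of the $\lambda_i$,
\begin{equation}
\lambda=\max_{k,l}\,\max\left\{\Tr\sigma_kP_l,\
\|\sqrt{\sigma_k}\sqrt{\sigma_l}\|_1\right\},
\label{lambda}
\end{equation}
where $k$ and $l$ belong to different subsets. For every $n\geq1$ we have
\begin{equation}
(\min_kw_k)\,\lambda^n\le Q_n\le(2m-1)\kappa N\,\lambda^n .
\label{exponent}
\end{equation}
The optimal decay exponent is therefore exactly $-\ln\lambda$, and it is
set by the worst pair of states. When the subsets are single states,
Eq.~(\ref{exponent}) gives the exponent for discriminating among any $m$
mixed states.

For two mixed states, $\rho_1^{\otimes n}$ and $\rho_2^{\otimes n}$, we
can also find the prefactor, and Hartz's theorem is not needed. This case
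describes two subsets as well, if each of the $n$ systems is drawn
independently from the same subset. Let $P_i$ now project onto the
support $V_i$ of $\rho_i$. Then $a_1=\Tr\rho_1P_2$, $a_2=\Tr\rho_2P_1$
and $\lambda=\max\{a_1,a_2,F\}$.

If $P_1$ and $P_2$ commute, the right-hand side of Eq.~(\ref{key})
vanishes for every $n$, and $U=L$. If they do not, Eqs.~(\ref{key}) and
(\ref{U}) give
\begin{equation}
Q_n\le\eta_1a_1^n+\eta_2a_2^n+2\sqrt{\eta_1\eta_2}\,(F^n+h^n),
\label{nupper}
\end{equation}
where $h=\|\sqrt{\rho_1}P_2P_1\sqrt{\rho_2}\|_1\le\sqrt{a_1a_2}$.
Equality in this use of Eq.~(\ref{cs}) would require the nonzero
operators $P_2\sqrt{\rho_1}$ and $P_1\sqrt{\rho_2}W$ to be proportional
for some unitary $W$. Then $P_2V_1\subseteq V_1$, and the projectors
would commute. Hence $h<\lambda$, and the term $h^n$ is negligible.

If one of $a_1$, $a_2$, $F$ exceeds the other two, Eqs.~(\ref{nlower})
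and (\ref{nupper}) already agree to leading order. When there are ties,
the answer depends on whether
\begin{equation}
P_1P_2(\rho_1-\rho_2)P_2P_1=0,
\label{special}
\end{equation}
or the same equation with 1 and 2 interchanged, is satisfied. The
calculation is given in Appendix A. The complete result, in which
$\sim$ means that the ratio of the two sides tends to one, is the
following.

(i) If $P_1$ and $P_2$ commute, then for all $n$
\begin{equation}
Q_n=\eta_1a_1^n+\eta_2a_2^n .
\end{equation}
This case was already solved in Ref.~\cite{rst}.

(ii) If they do not commute and neither version of Eq.~(\ref{special})
holds, then
\begin{equation}
Q_n\sim\eta_1a_1^n+\eta_2a_2^n+2\sqrt{\eta_1\eta_2}\,F^n .
\label{generic}
\end{equation}

(iii) If they do not commute and Eq.~(\ref{special}) holds, then
$a_2<a_1=F$ and
\begin{equation}
Q_n\sim\begin{cases}
2\sqrt{\eta_1\eta_2}\,F^n,&\eta_1\le\eta_2,\\
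F^n,&\eta_1\ge\eta_2 .
\end{cases}
\label{exceptional}
\end{equation}
The same statement holds with 1 and 2 interchanged.

\section{Comparison to filtering and to other procedures}

We first check that the explicit measurement of Eqs.~(\ref{povm}) and
(\ref{choice}) contains the filtering solution. For this measurement
$\Tr\rho_iE_i=\Tr T_{ii}M_i^{-1}T_{ii}$. Substituting $T_{ii}=M_i-D_i$
gives the exact failure probabilities
\begin{equation}
q_i=a_i+\Tr D_i-\Tr D_iM_i^{-1}D_i .
\label{qexact}
\end{equation}
Let $m=2$, let $\rho_1=|\psi\rangle\langle\psi|$ with $0<a_1<1$, and write
$t=t_{12}$. Here $a_2=F^2$. In terms of the unit vector
$|\chi\rangle=\sqrt{\rho_2}|\psi\rangle/F$, Eq.~(\ref{key}) reads
$T_{12}=-(1-a_1)F|\psi\rangle\langle\chi|$. With $\delta=(1-a_1)F/t$ we
have $D_2=\delta|\chi\rangle\langle\chi|$ and
\begin{align}
M_1&=(1-a_1)(1+tF)|\psi\rangle\langle\psi|,\nonumber\\
M_2&=\rho_2+(\delta-F^2)|\chi\rangle\langle\chi| .
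\end{align}
Since $\langle\chi|\rho_2^{-1}|\chi\rangle=a_1/F^2$, we get
$\langle\chi|M_2^{-1}|\chi\rangle=(F^2/a_1+\delta-F^2)^{-1}$. Equation
(\ref{qexact}) then yields
\begin{equation}
q_1=\frac{a_1+tF}{1+tF},\qquad q_2=\frac{F^2}{q_1}.
\end{equation}
As $t$ runs from $0$ to $\infty$, $q_1$ runs from $a_1$ to $1$, so $L$ is
attained at some $t$ or in one of the two limits. An interior optimum
gives $2\sqrt{\eta_1\eta_2}F$, and the limits give
$\eta_1a_1+\eta_2F^2/a_1$ and $\eta_1+\eta_2F^2$. These are the three
regimes of Refs.~\cite{sbh,bhh}.

Next we compare $Q_n$ with the optimal failure probability $Q_n'$ for
identifying the state itself. For pure states $b_{kl}=f_{kl}^2$, and
$\lambda$ is the largest modulus of an overlap between states in
different subsets. The corresponding number for $Q_n'$ is the largest
modulus of an overlap between any two of the states. Unless all the
states are orthogonal, it follows that $Q_n/Q_n'\to0$ if and only if this
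largest overlap occurs only within subsets. For example, take the states
of Ref.~\cite{sbh} with
$\langle\psi_1|\psi_2\rangle=\langle\psi_1|\psi_3\rangle=s_1$ and
$\langle\psi_2|\psi_3\rangle=s_2$, where $|\psi_1\rangle$ is to be
filtered out. If $0<s_1<s_2$, the ratio lies between two positive
multiples of $(s_1/s_2)^n$.

Finally, we ask what is lost when $n$ copies of $\rho_1$ or $\rho_2$ are
measured separately, with measurements fixed in advance. A string of
outcomes excludes one of the states only if one of its entries does. At
best, therefore, each $q_i$ is a product of failure probabilities of
error-free single-copy measurements. Equation (\ref{region}) with
$x_1=x_2=\lambda$ shows that separate measurements can always achieve
$Q\le(3\lambda)^n$. For the extremal example of Section II with $m=2$,
Eq.~(\ref{z}) gives $z_1z_2\ge s^2$, and hence
\begin{equation}
q_1q_2\ge[\epsilon+(1-\epsilon)s]^2=9\epsilon^2
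\end{equation}
for each copy. Separate measurements then have $Q\ge(3\epsilon)^n$,
whereas $\lambda=\epsilon+O(\epsilon^2)$. A collective measurement can
thus gain a factor arbitrarily close to three per copy, and
asymptotically it can never gain more than three.

\section{Optical realization}

The single-photon scheme of Ref.~\cite{sbh} can be used for all of these
measurements. A state in a $d$-dimensional space is represented by one
photon distributed over $d$ modes. Define
\begin{equation}
C_i=M_i^{-1/2}A_i^\dagger\quad(i\ge1),\qquad C_0=\sqrt{E_0}.
\end{equation}
Because $C_i^\dagger C_i=E_i$, the matrix obtained by stacking
$C_0,\ldots,C_m$ has orthonormal columns. It can be completed to a
unitary matrix on $(m+1)d$ modes, and this can be factorized into beam
splitters and phase shifters \cite{reck}. The additional input ports
receive the vacuum. A click in the $i$th group of $d$ output ports
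identifies $S_i$, and a click in group $0$ signals failure. In this
encoding $n$ copies occupy $d^n$ modes, so the scheme is practical only
for small $n$.

\section{Conclusions}

We have shown that two kinds of quantities, the fidelities and the
weights of the states in the supports of the others, control unambiguous
discrimination between arbitrary subsets. For a single copy they
determine the optimal failure probability to within a factor of $2m-1$,
in any dimension, and this factor cannot be reduced. For many copies they
determine exactly which decay rates are attainable. For two mixed states
we have also found the exact leading term.

The single-copy bounds are most informative when the failure probability
is small, and the exact formula (\ref{exact}) still contains a
minimization. By Appendix B, that minimization cannot in general be
carried out by radicals. We have not determined the many-copy prefactor
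for more than two states, or the best rate for separate measurements that
are chosen adaptively.

\appendix
\section{Derivation of the prefactor for two states}

Throughout this appendix $P_1$ and $P_2$ do not commute. Define
$T=\sqrt{\rho_1}\sqrt{\rho_2}$ and the positive operators
\begin{align}
\alpha_1&=\sqrt{\rho_1}P_2\sqrt{\rho_1},&\Phi_1&=(TT^\dagger)^{1/2},
\nonumber\\
\alpha_2&=\sqrt{\rho_2}P_1\sqrt{\rho_2},&\Phi_2&=(T^\dagger T)^{1/2}.
\end{align}
Their traces are $\Tr\alpha_i=a_i$ and $\Tr\Phi_i=F$. Since
\begin{equation}
\alpha_1^2-\Phi_1^2=\sqrt{\rho_1}P_2(\rho_1-\rho_2)P_2\sqrt{\rho_1},
\end{equation}
Eq.~(\ref{special}) is equivalent to $\alpha_1=\Phi_1$. Its interchanged
version is equivalent to $\alpha_2=\Phi_2$.

Consider case (ii), in which $\alpha_i\ne\Phi_i$ for both $i$. In view of
Eq.~(\ref{nupper}), only a lower bound is needed. If $F<\lambda$, the
bounds $q_i\ge a_i^n$ suffice, so let $F=\lambda$. There are then
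projectors $R_i$ on $\mathcal H^{\otimes n}$ such that
\begin{equation}
\Tr R_i\alpha_i^{\otimes n}=o(F^n),\quad
\Tr(1-R_i)\Phi_i^{\otimes n}=o(F^n).
\label{typical}
\end{equation}
Indeed, if $a_i<F$ we take $R_i=1$. If $a_i=F$, then $\alpha_i/F$ and
$\Phi_i/F$ are different density operators, and some observable has
different means in the two. We let $R_i$ project onto the event that its
average over the $n$ copies is nearer to its mean in $\Phi_i/F$. Equation
(\ref{typical}) then follows from the law of large numbers.

For any error-free measurement put
$Y_i=\sqrt{E_0}\,(\sqrt{\rho_i})^{\otimes n}$. As in the derivation of
Eq.~(\ref{nec}), $Y_i^\dagger Y_i\ge\alpha_i^{\otimes n}$ and
$Y_1^\dagger Y_2=T^{\otimes n}$. We split the failure probability as
$q_i=\|Y_i(1-R_i)\|_2^2+\|Y_iR_i\|_2^2$ and apply Eq.~(\ref{cs}) to the
second terms. This gives
\begin{align}
Q_n\ge{}&\sum_{i=1}^2\eta_i\Tr(1-R_i)\alpha_i^{\otimes n}\nonumber\\
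&+2\sqrt{\eta_1\eta_2}\,\|R_1T^{\otimes n}R_2\|_1 .
\label{split}
\end{align}
By the polar decomposition, $T=\Phi_1W=W\Phi_2$ with $W$ unitary. The
triangle inequality then yields
\begin{equation}
\|R_1T^{\otimes n}R_2\|_1\ge
F^n-\sum_{i=1}^2\|(1-R_i)\Phi_i^{\otimes n}\|_1 .
\end{equation}
By Eq.~(\ref{cs}), each term of the last sum is at most
$[F^n\,\Tr(1-R_i)\Phi_i^{\otimes n}]^{1/2}=o(F^n)$. Inserting this and
Eq.~(\ref{typical}) into Eq.~(\ref{split}) proves Eq.~(\ref{generic}).

In case (iii), $\alpha_1=\Phi_1$, so that $a_1=F$. The trace of
Eq.~(\ref{special}) gives
\begin{equation}
a_2=\|P_1P_2\sqrt{\rho_1}\|_2^2<\|P_2\sqrt{\rho_1}\|_2^2=a_1 ,
\end{equation}
where the inequality is strict because $P_2V_1\not\subseteq V_1$. The
constraints $q_1\ge F^n$ and $q_1q_2\ge F^{2n}$ imply
\begin{equation}
Q_n\ge(\eta_1t+\eta_2/t)F^n,\quad
t=\max\{1,\sqrt{\eta_2/\eta_1}\},
\end{equation}
which is the right-hand side of Eq.~(\ref{exceptional}).

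It remains to attain this value. Let $J$ project onto the range of
$P_2P_1$. Equation (\ref{special}) says that $J(\rho_1-\rho_2)J=0$. Since
$JP_1=P_2P_1$, we obtain $\Tr\rho_2J=\Tr\rho_1J=a_1=F$.

As in Refs.~\cite{rst,bfh}, we use Jordan's lemma to split
$\mathcal H^{\otimes n}$ into orthogonal blocks of dimension one or two
that are invariant under both $P_i^{\otimes n}$. Each block contains at
most one direction from each support. If the two directions are
orthogonal, or if only one is present, the block is measured without
failure. If their overlap has modulus $c\in(0,1]$, we use the pure-state
measurement \cite{js} with failure probabilities $\min\{tc^2,1\}$ and
$\max\{1/t,c^2\}$, whose product is $c^2$. These are at most $tc^2$ and
$1/t+c^2$. The numbers $c^2$ are the nonzero eigenvalues of
$(P_1P_2P_1)^{\otimes n}$ and of $(P_2P_1P_2)^{\otimes n}$, and
$J^{\otimes n}$ projects onto the support of the latter operator. Summing
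over the blocks, we find
\begin{equation}
q_1\le ta_1^n=tF^n,\qquad q_2\le F^n/t+a_2^n .
\end{equation}
Since $a_2<F$, this proves Eq.~(\ref{exceptional}).

\section{Absence of a solution by radicals}

Here we show that the optimum for two subsets of two states need not be
expressible by radicals. This case lies in the class solved in
Ref.~\cite{kkb}, but we shall verify optimality directly, with a dual
operator of the kind used in Ref.~\cite{esh}. Galois theory was applied
in a similar way to geometric optimization by Bajaj \cite{bajaj}.

In an orthonormal basis $e_1,\ldots,e_4$, let
\begin{align}
\psi_1&=\tfrac1{\sqrt5}(2,0,-1,0),&\psi_2&=\tfrac15(2,-2,-1,4),
\nonumber\\
\psi_3&=(0,0,0,1),&\psi_4&=\tfrac1{\sqrt5}(0,0,1,-2).
\end{align}
The {\em a priori} probabilities are $3/9$, $1/9$, $3/9$, $2/9$, and the
subsets are $S_1=\{1,2\}$ and $S_2=\{3,4\}$. The range of $K_1$ has the
orthonormal basis $e_1,e_2$. That of $K_2$ has the orthonormal basis
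$g_1=(1,0,2,0)/\sqrt5$, $g_2=(0,2,0,1)/\sqrt5$. In these bases the
operators $G_i=225\,\eta_iK_i\rho_iK_i$ are
\begin{equation}
G_1=\begin{pmatrix}64&-4\\-4&4\end{pmatrix},\qquad
G_2=\begin{pmatrix}8&-8\\-8&23\end{pmatrix},
\end{equation}
and $225(1-Q)=\Tr G_1E_1+\Tr G_2E_2$.

The polynomial
\begin{equation}
p(x)=85x^5+12x^4+50x^3+5x^2+10x-1
\end{equation}
changes sign between $0$ and $1/10$. Let $x$ be a root in this interval,
put $d_1=1+x^2$ and $d_2=1+4x^2$, and introduce the rotated bases
\begin{align}
u&=\frac{e_1+xe_2}{\sqrt{d_1}},&u'&=\frac{-xe_1+e_2}{\sqrt{d_1}},
\nonumber\\
v&=\frac{-2xg_1+g_2}{\sqrt{d_2}},&v'&=\frac{g_1+2xg_2}{\sqrt{d_2}}.
\end{align}
Then $\langle u|v\rangle=0$, $K_1v=c_1u'$ and $K_2u=c_2v'$, where
$c_1=2d_1/\sqrt{5d_1d_2}$ and $c_2=d_2/\sqrt{5d_1d_2}$. The matrix
elements we need are
\begin{align}
y_1\equiv\langle u|G_1|u\rangle&=4+(60-8x)/d_1,\nonumber\\
y_2\equiv\langle v|G_2|v\rangle&=8+(15+32x)/d_2,\nonumber\\
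\langle u|G_1|u'\rangle&=4(x^2-15x-1)/d_1,\nonumber\\
\langle v|G_2|v'\rangle&=2(16x^2+15x-4)/d_2 .
\end{align}
Because of the identity
\begin{equation}
(16x^2+15x-4)d_1^2-(x^2-15x-1)d_2^2=3p(x),
\end{equation}
the ratios $\langle u|G_1|u'\rangle/c_1$ and
$\langle v|G_2|v'\rangle/c_2$ have a common value $\beta$. The operator
\begin{equation}
Y=y_1|u\rangle\langle u|+y_2|v\rangle\langle v|
+\beta(|u\rangle\langle v|+|v\rangle\langle u|)
\end{equation}
therefore satisfies
\begin{align}
K_1YK_1-G_1&=(y_2c_1^2+y_1-68)|u'\rangle\langle u'|,\nonumber\\
K_2YK_2-G_2&=(y_1c_2^2+y_2-31)|v'\rangle\langle v'| ,
\label{dual}
\end{align}
where we used $\Tr G_1=68$ and $\Tr G_2=31$.

For $0<x<1/10$ we have $y_1>62$, $y_2>23$, $c_1^2>3/4$, $c_2^2>1/5$ and
$|\beta|c_1<10$. Both coefficients in Eq.~(\ref{dual}) are thus positive.
Also $\beta^2<134<y_1y_2$, so that $Y\ge0$. Every error-free measurement
then obeys
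\begin{equation}
225(1-Q)\le\Tr\,Y(E_1+E_2)\le\Tr\,Y=y_1+y_2 .
\end{equation}
The projectors $E_1=|u\rangle\langle u|$ and $E_2=|v\rangle\langle v|$
attain this bound, and hence
\begin{equation}
Q_{\rm opt}=1-\frac1{225}\left(12+\frac{60-8x}{1+x^2}
+\frac{15+32x}{1+4x^2}\right).
\label{Qquintic}
\end{equation}

Modulo 2, $p$ becomes $x^5+x^2+1$. This has no root and is not divisible
by $x^2+x+1$, so it is irreducible. Hence $p$ is irreducible over
$\mathbb Q$. Modulo 7,
\begin{equation}
p(x)\equiv(x-1)(x-3)(x^3+2x^2-x+2).
\end{equation}
At $x=0,\ldots,6$ the cubic takes the values $2,4,2,2,3,4,4$, so it is
irreducible. By Dedekind's theorem the Galois group of $p$ contains a
3-cycle. A transitive group on five letters that contains a 3-cycle
contains the alternating group, and it is not solvable. The root $x$
therefore cannot be expressed by radicals over $\mathbb Q$.

Finally, $Q_{\rm opt}$ lies in $\mathbb Q(x)$. If it were rational,
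clearing the denominators in Eq.~(\ref{Qquintic}) would give a nonzero
rational polynomial of degree at most four with the root $x$, which is
impossible. Since $\mathbb Q(x)$ has prime degree, it follows that
$\mathbb Q(Q_{\rm opt})=\mathbb Q(x)$. Thus $Q_{\rm opt}$ cannot be
expressed by radicals either, although the density matrices and the
{\em a priori} probabilities are rational.

\end{document}
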